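\documentclass[oneside,reqno,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}

\begin{document}
\subjclass[2020]{Primary 42C15; Secondary 47B15, 47A45, 47A60}
\keywords{normalized orbit frames, normal operators, nontangential limits,
dynamical sampling, functional calculus}
\title{Normalized Orbit Frames and Nontangential Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a normal operator of norm one, and let $\Gamma$ be the set of
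points of the unit circle that are nontangential limits of its spectrum.
There is a countable set $G$ for which
\[
\left\{\frac{T^ng}{\|T^ng\|}\right\}_{g\in G,\,n\ge0}
\]
is a frame if and only if $T$ has no unitary part and $\Gamma$ has positive
Haar measure $|\Gamma|$. The infimum of the upper frame bounds is then
$1/|\Gamma|$, and the frames can be made as nearly tight as desired. We prove
a corresponding characterization for all operators, normal or not, that have
spectral radius one and whose powers tend strongly to zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Some normal operators have a frame of normalized orbits and others do not.
We show that the difference lies in the way the spectrum approaches its outer
circle. Coming close to the circle is not enough. The spectrum has to come in
nontangentially, and it has to do so along a set of positive length.

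The setting is that of dynamical sampling \cite{ADK,ACMT}. A state evolves
under a bounded operator, a fixed collection of sensors records it at every
time, and the state is to be recovered stably from the records. In Hilbert
space terms, an operator $T$ is given, and one looks for a countable set $G$
such that $\{T^ng\}_{g\in G,\,n\ge0}$ is a frame. Such a set exists exactly
when $T$ is similar to a contraction and $T^{*n}\to0$ strongly \cite{CMPP}.

Now give all measurements the same strength. The family becomes
\begin{equation}\label{eq:1}
\mathcal O(T,G)=\left\{\frac{T^ng}{\|T^ng\|}\right\}_{g\in G,\,n\ge0},
\end{equation}
where terms with $T^ng=0$ are omitted. Aldroubi, Cabrelli, \c{C}akmak, Molter
and Petrosyan proved that for self-adjoint $T$ no choice of $G$ makes
\eqref{eq:1} a frame, and they asked what happens for normal operators
\cite[Theorem 6.2 and Remark 6.3]{ACCMP}. The same negative answer, again for
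arbitrary $G$, was proposed in \cite[Conjecture 3]{Survey}. Krishtal and
Pfander \cite{KP} refuted it with a diagonal operator and one generator.

Tian then asked which normal operators have such frames, and he obtained two
results for one generator. Take $\|T\|=1$. The possible essential spectra are
the closed subsets of the circle of positive measure \cite{Tian1}. The
possible sequences $r_j\to1$ of eigenvalue moduli are those with
$\sum_j(1-r_j^2)=\infty$ \cite{Tian2}. In both results the operator is built
together with the frame. Neither gives a criterion for an operator that is
given in advance.

Here $T$ is given, and we choose only $G$, which is an arbitrary countable set
as in the original question. Let $T$ be normal with $\|T\|=1$, and put
\[
\Gamma(T)=\{\zeta\in\TT:\zeta\text{ is a nontangential limit of points of }
\sigma(T)\cap\DD\}.
\]
We prove that
\[
\mathcal O(T,G)\text{ is a frame for some }G\ \Longleftrightarrow\
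T\text{ has no unitary part and }|\Gamma(T)|>0,
\]
where $|\cdot|$ is normalized arc length. Multiplicity plays no role, and the
spectrum may be continuous. For example, multiplication by $z$ on $L^2$ of a
disk centered at the origin has such a frame. On $L^2$ of a square, or of a
disk with any other center, it has none.

The same set governs the frame bounds $A,B$. One always has
$B\ge1/|\Gamma(T)|$, and every pair with
\[
A>0,\qquad B-A>1/|\Gamma(T)|
\]
occurs. When the spectrum in $\DD$ consists of isolated eigenvalues of finite
multiplicity, no frame with infinitely many generators has
$B-A<1/|\Gamma(T)|$. Our construction uses infinitely many generators, and we
do not determine when finitely many suffice. The necessary condition holds for
any number of them, and for one generator it is strictly stronger than the
conditions of \cite{Tian1,Tian2} taken together.

Normality is needed only to put the answer in geometric form. Let $T$ be any
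operator of spectral radius one with $T^n\to0$ strongly. We show that $T$ has
a frame of normalized orbits if and only if it has a frame of ordinary orbits
and there is a set $\omega\subset\TT$ of positive measure such that
\[
\|u(T)\|\ge\|u\|_{L^\infty(\omega)},\qquad u\in H^\infty .
\]

The main difficulty is that normalization multiplies the tail of every orbit
by unbounded factors. We meet it by writing each generator as a sum of two
parts. The small parts give the lower frame bound. They come from a frame of
ordinary orbits, cut into pieces whose tails vanish in operator norm
(Section~\ref{sec:2}). The large parts keep $\|T^ng\|$ almost constant until
those tails are negligible. They are made of vectors that decay very slowly
and still have Bessel orbits, and the set $\omega$ is exactly what supplies
such vectors (Section~\ref{sec:3}). The two parts are combined in
Section~\ref{sec:4}. The main results are Theorems~\ref{thm:stable} and
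\ref{thm:normal}.

\subsection*{Related literature}

For ordinary orbits, the necessity of $T^{*n}\to0$ is due to Aldroubi and
Petrosyan \cite{AP}, and the normal case is treated in \cite{ACCMP}. For
normalized orbits of a normal operator with finitely many generators, Yu
\cite{Yu} showed that the continuous spectrum must lie on finitely many
circles.

Two of our steps follow the recent papers. The passing of the norm from one
part of a generator to the next, in successive time windows, is the mechanism
of \cite{KP}. The weak limit and Fej\'er--Riesz argument in
Lemma~\ref{lem:obstruction} is that of \cite[Theorem 3.3]{Tian1}, which we
carry from polynomials to $H^\infty$. The Kadison--Singer selection used in
\cite{Tian2} is not needed.

The sets $\omega$ above belong to the theory of dual algebras; see Chevreau,
Exner and Pearcy \cite{CEP}. Lemma~\ref{lem:flat} is a form of Bercovici's
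approximate factorization theorem \cite{Ber}. We prove the form we need
directly, from the variational principle of Borwein and Preiss \cite{BP}. The
relation between such sets and nontangential limits is due to Brown, Shields
and Zeller \cite{BSZ}.

Finally, Section~\ref{sec:2} uses two ideas from function theory. One is
Wolff's observation that a suitable outer factor makes a Hankel operator
compact \cite{Wolff}. The other is the use of analytic partitions of unity,
as in Bourgain \cite{Bou}.

\section{Splitting the orbits}\label{sec:2}

Let $\HH$ be a separable complex Hilbert space, with inner product linear in
the second variable. Write $xx^*$ for the operator
$h\mapsto\langle x,h\rangle x$. A family $(x_i)$ is a frame with bounds
$A,B>0$ if $AI\le\sum_ix_ix_i^*\le BI$. We allow $G$ to be any countable
family of nonzero vectors. A family can always be turned into a set, since a
positive multiple of $g$ has the same normalized orbit as $g$.

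Call an operator \emph{stable} if its powers tend strongly to zero.
\emph{In Sections \ref{sec:2}--\ref{sec:4}, $T$ is a stable contraction.}

We use the standard model of such an operator \cite{SNF}. Let $\mathcal E$ be
a copy of $\HH$, and let $m$ be normalized arc length. For
$y\in L^2(\TT;\mathcal E)$, write $|y|$ for the pointwise norm and $\|y\|$ for
the $L^2$ norm. Let $P_+$ and $P_-$ be the projections onto the nonnegative
and the negative frequencies. Since $T$ is stable, the map
\[
x\longmapsto\sum_{n\ge0}\zeta^{-n-1}(I-T^*T)^{1/2}T^nx
\]
is an isometry of $\HH$ into the range of $P_-$. We identify $\HH$ with its
image. Then $Tx=P_-(\zeta x)$. The closed subspace
\[
\KK=\{y\in L^2(\TT;\mathcal E):P_-y\in\HH\}
\]
contains $\HH$ and is invariant under multiplication by $H^\infty$. For
$u\in H^\infty$, the operator $u(T)$ is the strong limit of $u(rT)$ as
$r\uparrow1$. For $y\in\KK$ we have
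\begin{equation}\label{eq:model}
u(T)P_-y=P_-(uy),\qquad \|y\|^2=\|T^NP_-y\|^2+\|P_+(\zeta^Ny)\|^2 .
\end{equation}

For $x\in\HH$ and a polynomial $p$, put $C_xp=p(T)x$. The ordinary orbit of
$x$ is Bessel exactly when $C_x$ extends to a bounded operator $H^2\to\HH$. In
that case $C_xu=u(T)x$ for $u\in H^\infty$, by approximation with Fej\'er
means, and
\[
C_xC_x^*=\sum_{n\ge0}T^nx(T^nx)^*,\qquad C_{u(T)x}=u(T)C_x=C_xM_u .
\]
Here $M_u$ is multiplication by $u$ on $H^2$. By \eqref{eq:model},
\begin{equation}\label{eq:symbol}
\|C_{P_-y}\|\le\|y\|_\infty,\qquad y\in\KK .
\end{equation}

Call $x$ a \emph{compact vector} if $C_x$ is bounded and compact. The number
$\|T^NC_x\|$ is the norm of $C_x$ on $\zeta^NH^2$. Since $T$ is stable, a
bounded $C_x$ is therefore compact if and only if $\|T^NC_x\|\to0$.

This notion is forced on us. If the normalized orbit of $g$ has Bessel bound
$B$, then $\|T^NC_g\|^2\le B\|T^Ng\|^2\to0$. So every generator must be a
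compact vector, and our first task is to find a frame of ordinary orbits of
compact vectors.

\begin{lem}\label{lem:wolff}
Let $y\in\KK$. There is $F\in H^2$, with $\Re F\ge1$, such that $P_-(uy)$ is a
compact vector whenever $u\in H^\infty$ and $uF$ is essentially bounded on
$\TT$.
\end{lem}

\begin{proof}
Choose $\mathcal E$-valued trigonometric polynomials $y_j$ with
$\|y-y_j\|\le4^{-j}$. The function $1+\sum_{j\ge1}2^j|y-y_j|$ is in $L^2$, so
it is the real part of some $F\in H^2$. Then $|y-y_j|\le2^{-j}|F|$ almost
everywhere.

Suppose $uF$ is bounded. Then $uy$ is bounded, and so is $C_{P_-(uy)}$. If $N$
is at least the degree of $y_j$, then for every polynomial $p$,
\[
T^NC_{P_-(uy)}p=P_-(\zeta^Npuy)=P_-\bigl(\zeta^Npu(y-y_j)\bigr).
\]
Hence $\|T^NC_{P_-(uy)}\|\le2^{-j}\|uF\|_\infty$. As $j$ is arbitrary, these
norms tend to zero.
\end{proof}

There are many such $u$. For $0<\alpha<1$ and $t>0$, let
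\begin{equation}\label{eq:vt}
v_t=\exp(-tF^\alpha).
\end{equation}
We have $\Re F^\alpha\ge\cos(\alpha\pi/2)|F|^\alpha$. Thus $|v_t|\le1$, the
function $|v_t|^{1/2}|F|$ is bounded, and $v_t\to1$ almost everywhere as
$t\to0$.

\begin{prop}\label{prop:split}
Suppose that $T^*$ is also stable, and let $\kappa>1$. There are compact
vectors $h_1,h_2,\ldots$ such that
\[
\kappa^{-1}I\le\sum_{i\ge1}C_{h_i}C_{h_i}^*\le\kappa I .
\]
\end{prop}

\begin{proof}
Let $(e_l)$ be an orthonormal basis of $\HH$, and put
$d_l=(I-TT^*)^{1/2}e_l$. Since $T^*$ is stable,
\begin{equation}\label{eq:parseval}
\sum_lC_{d_l}C_{d_l}^*=\sum_{n\ge0}T^n(I-TT^*)T^{*n}=I .
\end{equation}

Fix $d=d_l$, and apply Lemma~\ref{lem:wolff} with $y=d$. Choose $\alpha$ with
$\cos(\alpha\pi/2)=1/\kappa$. With $v_t$ as in \eqref{eq:vt}, set $w_1=v_1$
and $w_k=v_{1/k}-v_{1/(k-1)}$ for $k\ge2$. The partial sums of $\sum w_k$
converge to $1$ boundedly almost everywhere. Since
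$\partial_tv_t=-F^\alpha v_t$,
\[
\sum_{k\ge1}|w_k|\le\int_0^\infty|F|^\alpha e^{-t\Re F^\alpha}\,dt\le\kappa .
\]
By inner--outer factorization, $w_k=u_kb_k$ with $u_k,b_k\in H^\infty$ and
$|u_k|^2=|b_k|^2=|w_k|$ on $\TT$. As $|u_k|^2\le2|v_{1/k}|$, the function
$u_kF$ is bounded. Thus $u_k(T)d$ is a compact vector.

We claim that
\begin{equation}\label{eq:partition}
\kappa^{-1}I\le\sum_kM_{u_k}M_{u_k}^*\le\kappa I\quad\text{on }H^2 .
\end{equation}
The upper estimate follows from the pointwise inequality
$|\sum u_kf_k|^2\le\kappa\sum|f_k|^2$. For the lower one, take $f\in H^2$.
Then $\sum\|b_kf\|^2\le\kappa\|f\|^2$, and so
\[
\|f\|^2=\sum_k\langle M_{u_k}^*f,b_kf\rangle
\le\Bigl(\sum_k\|M_{u_k}^*f\|^2\Bigr)^{1/2}\kappa^{1/2}\|f\| .
\]

Multiply \eqref{eq:partition} by $C_d$ on the left and by $C_d^*$ on the
right. Recall that $C_dM_{u_k}=C_{u_k(T)d}$. Summing over $l$ and using
\eqref{eq:parseval}, we see that the vectors $u_k(T)d_l$, arranged in one
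sequence, have the required property.
\end{proof}

\section{Finding slow vectors}\label{sec:3}

We next look for vectors that keep almost all of their norm for a long time.
Call a sequence of unit vectors $(x_k)$ \emph{slow} if
\[
\lim_{k\to\infty}\|T^Nx_k\|=1\quad\text{for every }N .
\]
Such sequences exist as soon as the spectrum of $T$ meets the circle. The
issue is whether the norms $\|C_{x_k}\|$ can be kept bounded.

A measurable set $\omega\subset\TT$ is \emph{essential} for $T$ if
\[
\|u(T)\|\ge\|u\|_{L^\infty(\omega)},\qquad u\in H^\infty .
\]
A countable union of essential sets is essential. Hence there is a largest
one, unique up to null sets, which we denote by $\Omega(T)$. We show in this
section that the best bound for $\|C_{x_k}\|^2$ is $1/|\Omega(T)|$. We begin
with the obstruction.

\begin{lem}\label{lem:obstruction}
Let $(x_k)$ be slow, with $\sup_k\|C_{x_k}\|<\infty$. Suppose that
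\[
\limsup_{k\to\infty}\|p(T)x_k\|^2\le b\|p\|_{H^2}^2
\]
for every polynomial $p$. Then $b\,|\Omega(T)|\ge1$.
\end{lem}

\begin{proof}
Pass to a subsequence along which $|x_k|^2dm$ converges weakly to a
probability measure $\nu$ on $\TT$. By \eqref{eq:model},
$\|P_+(\zeta^nx_k)\|\to0$ for every $n\ge0$. Therefore
\begin{equation}\label{eq:limit}
\|p(T)x_k\|^2=\|px_k\|^2-\|P_+(px_k)\|^2\longrightarrow\int|p|^2\,d\nu
\end{equation}
for every polynomial $p$. Thus $\int|p|^2d\nu\le b\int|p|^2dm$. By the
Fej\'er--Riesz theorem, $d\nu=\psi\,dm$ with $0\le\psi\le b$.

Let $u\in H^\infty$. If $p$ is close to $u$ in $H^2$, then it is close to $u$
in $L^2(\nu)$, and $p(T)x_k$ is close to $u(T)x_k$ uniformly in $k$. So
\eqref{eq:limit} gives $\|u(T)x_k\|^2\to\int|u|^2d\nu$. Applying this to
$u^j$, we get
\[
\|u\|_{L^{2j}(\nu)}\le\|u(T)\|,\qquad j\ge1 .
\]
Letting $j\to\infty$ shows that $\{\psi>0\}$ is essential. Hence
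$1=\int\psi\,dm\le b\,|\Omega(T)|$.
\end{proof}

For the converse, \eqref{eq:model} and \eqref{eq:symbol} tell us what to look
for. We want $y\in\KK$ with $|y|\le1$, with $\|y\|$ large, and with
$P_+(\zeta^Ny)$ small. We obtain it by a penalized minimization.

\begin{lem}\label{lem:flat}
Let $N\ge1$ and $\varepsilon>0$. There is $y\in\KK$ such that $|y|\le1$ almost
everywhere on $\TT$, $|y|=1$ almost everywhere on $\Omega(T)$, and
$\|P_+(\zeta^Ny)\|\le\varepsilon$.
\end{lem}

\begin{proof}
We use the Hilbert space case of \cite[Theorem 2.6]{BP}. It states that if $J$
is lower semicontinuous and bounded below on a Hilbert space and $\delta>0$,
then there are points $y_0,w$ such that $J(y_0)\le\inf J+\delta$ and
$J(y)+\delta\|y-w\|^2$ attains its minimum at $y=y_0$.

Let $0<\delta\le1/8$. For $a\in\mathcal E$, put $\phi(a)=(|a|-1)_+^2$, the
squared distance to the unit ball. On $\KK$, define the continuous function
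\[
J(y)=\|P_+(\zeta^Ny)\|^2+\int\phi(y)\,dm-2\delta\|y\|^2 .
\]
Since $|a|^2\le2+2\phi(a)$,
\[
J(y)\ge\|P_+(\zeta^Ny)\|^2+\frac12\int\phi(y)\,dm-4\delta .
\]
So $J$ is bounded below. Take $y_0,w$ as above. As $J(0)=0$, we have
$J(y_0)\le\delta$, and hence
\begin{equation}\label{eq:small}
\|P_+(\zeta^Ny_0)\|^2+\frac12\int\phi(y_0)\,dm\le5\delta .
\end{equation}

We now use the second order condition at the minimum. The function
\[
\phi(a)-|a|^2=\inf_{|c|\le1}\bigl(|c|^2-2\Re\langle c,a\rangle\bigr)
\]
is concave. It follows that
\[
\phi(a+a')+\phi(a-a')-2\phi(a)\le2|a'|^2 ,
\]
and the left side is zero when $|a|+|a'|\le1$. Let $v\in\KK$ and $t>0$. Add
the values of $J+\delta\|\cdot-w\|^2$ at $y_0+tv$ and $y_0-tv$, and subtract
twice the value at $y_0$. The result is nonnegative. Dividing by $2t^2$ gives
\[
\delta\|v\|^2\le\|P_+(\zeta^Nv)\|^2+\int_{\{|y_0|+t|v|>1\}}|v|^2\,dm .
\]
Letting $t\to0$, we obtain
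\begin{equation}\label{eq:second}
\delta\|v\|^2\le\|P_+(\zeta^Nv)\|^2+\int_{\{|y_0|\ge1\}}|v|^2\,dm,
\qquad v\in\KK .
\end{equation}

We claim that $\omega=\Omega(T)\cap\{|y_0|<1\}$ is a null set. If not, let $u$
be outer, with $|u|=1$ on $\omega$ and $|u|=1/2$ elsewhere on $\TT$. Since
$\omega$ is essential, $\|T^Nu(T)\|=1$. Choose unit vectors $x_k\in\HH$ with
$\|T^Nu(T)x_k\|\to1$. Then $\|T^Nx_k\|\to1$ and $\|ux_k\|\to1$, that is,
\[
\|P_+(\zeta^Nx_k)\|\to0,\qquad\int_{\TT\setminus\omega}|x_k|^2\,dm\to0 .
\]
This contradicts \eqref{eq:second} with $v=x_k$. Thus $|y_0|\ge1$ almost
everywhere on $\Omega(T)$.

It remains to truncate. Put $e=(|y_0|-1)_+$, so that $\|e\|_2\le\sqrt{10\delta}$
by \eqref{eq:small}. Let $u_0$ be outer, with $u_0(0)>0$ and $|u_0|=1/(1+e)$.
Then $y=u_0y_0$ lies in $\KK$, and $|y|=\min(1,|y_0|)$. Moreover,
\[
\|1-u_0\|_2^2\le2\bigl(1-u_0(0)\bigr)\le-2\log u_0(0)
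=2\int\log(1+e)\,dm\le2\sqrt{10\delta},
\]
and $|y-y_0|\le|1-u_0|+2e$. So $\|y-y_0\|$ tends to zero with $\delta$. By
\eqref{eq:small}, the same is true of $\|P_+(\zeta^Ny)\|$. Choose $\delta$
small enough.
\end{proof}

\begin{prop}\label{prop:slow}
Suppose that $|\Omega(T)|>0$, and let $\beta>1/|\Omega(T)|$. There is a slow
sequence of compact vectors $x_k$ with $\|C_{x_k}\|^2\le\beta$. If $T^*$ is
stable, then also
\begin{equation}\label{eq:orth}
\|C_{x_k}^*C_h\|\longrightarrow0\quad\text{for every compact vector }h .
\end{equation}
\end{prop}

\begin{proof}
Take $y$ from Lemma~\ref{lem:flat}, with $N=k$ and $\varepsilon=1/k$. Apply
Lemma~\ref{lem:wolff} to $y$, and let $y_k=v_ty$, where $v_t$ is as in
\eqref{eq:vt} and $t$ is so small that $\|y_k-y\|\le1/k$. Then $P_-y_k$ is a
compact vector, and
\[
|y_k|\le1,\qquad\|y_k\|\ge|\Omega(T)|^{1/2}-1/k,\qquad
\|P_+(\zeta^ky_k)\|\le2/k .
\]
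By \eqref{eq:model},
\[
\|y_k\|^2-4/k^2\le\|T^kP_-y_k\|^2\le\|P_-y_k\|^2\le\|y_k\|^2 .
\]
For large $k$, set $x_k=P_-y_k/\|P_-y_k\|$. Then $\|T^kx_k\|\to1$, so the
sequence is slow. By \eqref{eq:symbol},
$\limsup\|C_{x_k}\|^2\le1/|\Omega(T)|$. Discarding finitely many terms proves
the first assertion.

Since $0\le I-T^{*N}T^N\le I$, we have
$\|x_k-T^{*N}T^Nx_k\|^2\le1-\|T^Nx_k\|^2$. Hence for $v\in\HH$ and every $N$,
\[
\limsup_k|\langle x_k,v\rangle|\le\|T^Nv\| .
\]
Thus $x_k\to0$ weakly. Next,
\[
\|C_{x_k}^*v\|^2=\sum_{n<N}|\langle x_k,T^{*n}v\rangle|^2
+\|C_{x_k}^*T^{*N}v\|^2 ,
\]
so $\limsup_k\|C_{x_k}^*v\|^2\le\beta\|T^{*N}v\|^2$ for every $N$. If $T^*$ is
stable, the bounded sequence $C_{x_k}^*$ therefore tends strongly to zero.
Multiplying by the compact operator $C_h$ gives \eqref{eq:orth}.
\end{proof}

\section{Choosing the generators}\label{sec:4}

We now have the vectors $h_i$ of Section~\ref{sec:2} and the slow vectors of
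Section~\ref{sec:3}. A natural generator is $\delta h_i+z$, where $\delta$ is
small and $z$ is a weighted sum of slow vectors that decay one after another.
Its normalization is then governed by $z$, and it stays nearly constant for as
long as the orbit of $h_i$ matters.

The frame operator also contains cross terms between $h_i$ and $z$. Using both
$\delta h_i+z$ and $\delta h_i-z$ would cancel them, but it would count $z$
twice and lose the sharp bound. Instead we let $L+1$ generators share $L$ such
sums, with roots of unity as coefficients.

\begin{prop}\label{prop:frame}
Suppose that $T^*$ is stable and $|\Omega(T)|>0$. Let $A>0$ and
$B>A+1/|\Omega(T)|$. There is an infinite countable family $G$ such that
$\mathcal O(T,G)$ is a frame with bounds $A,B$, and $T^ng\ne0$ for all $g\in G$
and $n\ge0$.
\end{prop}

\begin{proof}
Fix $A'>A$ and $\beta>1/|\Omega(T)|$ with $A'+\beta<B$. Let $0<\eta<1/10$; it
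will be chosen at the end. Take $(h_i)$ from Proposition~\ref{prop:split} with
$\kappa=1+\eta$. Choose an integer $L\ge1/\eta$ so large that
\[
\delta:=\sqrt{A'/(L+1)}\le\eta/2 .
\]
Then $\delta\|h_i\|\le\delta\sqrt\kappa\le\eta$. Put $q=1-\eta$ and
$\varepsilon_k=\eta4^{-k}/(Lk)$.

\smallskip
\emph{Separating the time scales.} We choose integers $0<N_1<N_2<\cdots$ and
compact unit vectors $x_{k,c}$, for $k\ge1$ and $1\le c\le L$, such that
\begin{gather}
\|C_{x_{k,c}}\|^2\le\beta,\qquad\|T^{N_k}x_{k,c}\|^2\ge1-\eta,\label{eq:a}\\
\|T^{N_k}C_v\|\le\varepsilon_k\quad\text{if }v=h_i\text{ with }i\le k,
\text{ or }v=x_{l,c}\text{ with }l<k,\label{eq:b}\\
\sum_{(k,c)\ne(l,d)}\|C_{x_{k,c}}^*C_{x_{l,d}}\|\le\eta .\label{eq:c}
\end{gather}
This is done by induction on $k$. Only finitely many compact vectors occur in
\eqref{eq:b}, so a large $N_k$ will do. We then take $x_{k,1},\ldots,x_{k,L}$,
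one at a time, far out in the sequence of Proposition~\ref{prop:slow}. This
gives \eqref{eq:a}. By \eqref{eq:orth}, each new vector can be made to add as
little as we like to the sum in \eqref{eq:c}.

If $p_{k,c}\in H^2$ and $\sum\|p_{k,c}\|<\infty$, then expanding the square
and using \eqref{eq:c} gives
\begin{equation}\label{eq:gram}
\Bigl|\,\Bigl\|\sum_{k,c}C_{x_{k,c}}p_{k,c}\Bigr\|^2
-\sum_{k,c}\|C_{x_{k,c}}p_{k,c}\|^2\Bigr|\le\eta\sup_{k,c}\|p_{k,c}\|^2 .
\end{equation}

\smallskip
\emph{The generators.} For $i\ge1$ and $r\ge0$, let $k(i,r)=2^{i-1}(2r+1)$.
Every positive integer occurs exactly once, and $k(i,r)\ge\max(i,r)$. Put
$a_s=((1-q)q^s)^{1/2}$, so that
\begin{equation}\label{eq:tail}
\sum_{s\ge r}a_s^2=q^r .
\end{equation}
Let $\tau$ be a primitive root of unity of order $L+1$. Define
\[
z_{i,c}=\sum_{s\ge0}a_sx_{k(i,s),c},\qquad
g_{i,j}=\delta h_i+\frac1{\sqrt L}\sum_{c=1}^L\tau^{jc}z_{i,c}.
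\]
The series converge absolutely. Let $G$ consist of the $g_{i,j}$ with $i\ge1$
and $0\le j\le L$.

For each $i$, divide the nonnegative integers into the windows
\[
I_{i,0}=[0,N_{k(i,1)}),\qquad I_{i,r}=[N_{k(i,r)},N_{k(i,r+1)}),\quad r\ge1 .
\]
Set $\gamma_{i,n}=q^{r/2}$ for $n\in I_{i,r}$.

\smallskip
\emph{The normalization.} We claim that
\begin{equation}\label{eq:norms}
(1-4\eta)\gamma_{i,n}\le\|T^ng_{i,j}\|\le(1+2\eta)\gamma_{i,n}.
\end{equation}
Let $n\in I_{i,r}$. Write $T^ng_{i,j}=y+y'$, where $y$ collects the terms
$T^nx_{k(i,s),c}$ with $s\ge r$. For $s>r$ we have $n<N_{k(i,s)}$, so
\eqref{eq:a} and \eqref{eq:tail} give
\[
(1-\eta)q^{r+1}\le\frac1L\sum_{s\ge r}\sum_{c=1}^La_s^2\|T^nx_{k(i,s),c}\|^2
\le q^r .
\]
Apply \eqref{eq:gram} with $p_{k(i,s),c}=L^{-1/2}\tau^{jc}a_s\zeta^n$ for
$s\ge r$, all other terms being zero. We get
\[
(1-3\eta)q^r\le\|y\|^2\le(1+\eta)q^r .
\]
If $r=0$, then $\|y'\|\le\delta\|h_i\|\le\eta$. If $r\ge1$, put $k=k(i,r)$.
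Then $n\ge N_k$, and \eqref{eq:b} applies to each of the $1+Lr$ terms of $y'$.
Since $q^{1/2}\ge1/2$,
\[
\|y'\|\le(1+Lr)\varepsilon_k\le2\eta4^{-k}\le\eta q^{r/2}.
\]
This proves \eqref{eq:norms}. In particular, $T^ng_{i,j}\ne0$.

\smallskip
\emph{The frame operator.} By \eqref{eq:norms}, it is enough to study
\[
\widetilde S=\sum_{i,j,n}\gamma_{i,n}^{-2}\,T^ng_{i,j}(T^ng_{i,j})^* .
\]
Summation over $j$ removes the cross terms, by orthogonality of the roots of
unity. Thus
\begin{equation}\label{eq:S}
\widetilde S=A'S_1+(1+1/L)S_2,
\end{equation}
where
\[
S_1=\sum_{i,n}\gamma_{i,n}^{-2}\,T^nh_i(T^nh_i)^*,\qquad
S_2=\sum_{i,c,n}\gamma_{i,n}^{-2}\,T^nz_{i,c}(T^nz_{i,c})^* .
\]
Since $\gamma_{i,n}\le1$, Proposition~\ref{prop:split} gives
$S_1\ge(1+\eta)^{-1}I$. For the upper bounds we estimate the two synthesis
operators.

Let $P_{i,r}$ be the projection of $H^2$ onto the span of the $\zeta^n$ with
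$n\in I_{i,r}$. For $r\ge1$, \eqref{eq:b} gives
\begin{equation}\label{eq:dead}
\|C_vP_{i,r}\|\le\varepsilon_{k(i,r)}\quad\text{if }v=h_i,\text{ or }
v=x_{k(i,s),c}\text{ with }s<r .
\end{equation}
These errors are summable even after normalization, because
\begin{equation}\label{eq:errors}
\sum_{i\ge1}\sum_{r\ge1}Lr\,q^{-r/2}\varepsilon_{k(i,r)}
\le\sum_{k\ge1}Lk2^k\varepsilon_k=\eta .
\end{equation}

The synthesis operator for $S_1$ acts on finitely supported families of
polynomials by
\[
(f_i)\longmapsto\sum_iC_{h_i}f_i
+\sum_i\sum_{r\ge1}(q^{-r/2}-1)C_{h_i}P_{i,r}f_i .
\]
The first part has norm at most $\sqrt{1+\eta}$. By \eqref{eq:dead} and
\eqref{eq:errors}, the second has norm at most $\eta$. Hence
$\|S_1\|\le(\sqrt{1+\eta}+\eta)^2$.

The synthesis operator for $S_2$ is
\[
(f_{i,c})\longmapsto\sum_{i,c}\sum_{s,r\ge0}a_sq^{-r/2}
C_{x_{k(i,s),c}}P_{i,r}f_{i,c}.
\]
The part with $s<r$ has norm at most $\eta$, again by \eqref{eq:dead} and
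\eqref{eq:errors}. The part with $s\ge r$ equals $\sum C_{x_{k,c}}p_{k,c}$,
where
\[
p_{k(i,s),c}=a_s\sum_{r\le s}q^{-r/2}P_{i,r}f_{i,c}.
\]
By \eqref{eq:tail},
\[
\sum_{k,c}\|p_{k,c}\|^2
=\sum_{i,c,r}q^{-r}\Bigl(\sum_{s\ge r}a_s^2\Bigr)\|P_{i,r}f_{i,c}\|^2
=\sum_{i,c}\|f_{i,c}\|^2 .
\]
So \eqref{eq:a} and \eqref{eq:gram} show that this part has norm at most
$\sqrt{\beta+\eta}$. Hence $\|S_2\|\le(\sqrt{\beta+\eta}+\eta)^2$.

Combining these estimates with \eqref{eq:norms} and \eqref{eq:S}, we find that
$\mathcal O(T,G)$ is a frame with bounds
\[
\frac{A'}{(1+\eta)(1+2\eta)^2}\quad\text{and}\quad
\frac{A'(\sqrt{1+\eta}+\eta)^2+(1+\eta)(\sqrt{\beta+\eta}+\eta)^2}
{(1-4\eta)^2}.
\]
As $\eta\to0$, they tend to $A'>A$ and $A'+\beta<B$. A small $\eta$ finishes
the proof.
\end{proof}

\section{Reading the spectrum}\label{sec:5}

We no longer assume that $T$ is a stable contraction. Two observations allow
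us to return to that case. First, let $T=RT_0R^{-1}$. The normalized orbit of
$Rg$ under $T$ is the image under $R$ of the normalized orbit of $g$ under
$T_0$, up to factors bounded above and below. So the existence of a frame of
normalized orbits is invariant under similarity. If $T_0$ is a stable
contraction, then $u(T)=Ru(T_0)R^{-1}$ is defined for $u\in H^\infty$, and so
is $\Omega(T)$. Applying the definition to the powers of $u$ shows that
$\Omega(T)=\Omega(T_0)$.

Second, a frame of normalized orbits forces similarity to a contraction. The
proof adapts the argument for ordinary orbits \cite{AP,CMPP}. The running
supremum in it is a familiar device for power bounded weighted shifts.

\begin{lem}\label{lem:similar}
Suppose that $\sup_n\|T^n\|<\infty$ and that $\mathcal O(T,G)$ is a frame.
Then $T$ is similar to a contraction, and $T^*$ is stable.
\end{lem}

\begin{proof}
Put $\rho_{g,n}=\sup_{k\ge n}\|T^kg\|$. These numbers decrease with $n$, and
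they are uniformly comparable to $\|T^ng\|$. Omitting zero terms, define
\[
R_N=\sum_{g\in G}\sum_{n\ge N}\rho_{g,n}^{-2}\,T^ng(T^ng)^* .
\]
Then $R_0$ is bounded and invertible, and $\langle h,R_Nh\rangle\to0$ for
every $h$. Since $\rho_{g,n+N}\le\rho_{g,n}$,
\[
T^NR_0T^{*N}\le R_N\le R_0 .
\]
The case $N=1$ shows that $R_0^{-1/2}TR_0^{1/2}$ is a contraction. Letting
$N\to\infty$ gives $\|R_0^{1/2}T^{*N}h\|\to0$.
\end{proof}

\begin{thm}\label{thm:stable}
Let $T$ be a bounded operator on $\HH$ with spectral radius one, such that
$T^n\to0$ strongly. The following are equivalent.
\begin{enumerate}
\item There is a countable set $G$ such that $\mathcal O(T,G)$ is a frame.
\item $T$ is similar to a contraction, $T^{*n}\to0$ strongly, and
$|\Omega(T)|>0$.
\end{enumerate}
Moreover, suppose that these conditions hold and that $T$ is a contraction.
\begin{enumerate}
\item[(a)] Every pair $A>0$, $B>A+1/|\Omega(T)|$ is a pair of frame bounds of
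some $\mathcal O(T,G)$.
\item[(b)] Every frame $\mathcal O(T,G)$ with bounds $A,B$ has
$B\ge1/|\Omega(T)|$.
\item[(c)] If $I-T^*T$ and $I-TT^*$ are compact and $G$ is infinite, then even
$B-A\ge1/|\Omega(T)|$.
\end{enumerate}
\end{thm}

\begin{proof}
(2)$\Longrightarrow$(1). After a similarity, $T$ is a stable contraction.
Proposition~\ref{prop:frame} gives (1), and it also gives (a).

(1)$\Longrightarrow$(2). A stable operator is power bounded. By
Lemma~\ref{lem:similar}, $T^*$ is stable and $T$ is similar to a contraction.
We may therefore assume that $T$ is a contraction, and it remains to prove the
inequality $B|\Omega(T)|\ge1$. This will also give (b).

Let $x_{g,n}=T^ng/\|T^ng\|$, with $x_{g,n}=0$ if $T^ng=0$, and let $S$ be the
frame operator. We have
\begin{equation}\label{eq:shift}
T^Nx_{g,n}=\|T^Nx_{g,n}\|\,x_{g,n+N}.
\end{equation}
As these factors are at most one, $\|C_{x_{g,n}}\|^2\le B$. With
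$\theta_N=\sup_{g,n}\|T^Nx_{g,n}\|\le1$, we also get
\begin{equation}\label{eq:stein}
T^NST^{*N}\le\theta_N^2\sum_{g\in G}\sum_{n\ge N}x_{g,n}x_{g,n}^*
\le\theta_N^2S .
\end{equation}
Iterating gives $A\|T^{kN}\|^2\le B\theta_N^{2k}$ for all $k$. The spectral
radius is one, so $\theta_N=1$ for every $N$. Hence some sequence of the
vectors $x_{g,n}$ is slow. Lemma~\ref{lem:obstruction}, with $b=B$, gives
$B|\Omega(T)|\ge1$.

We turn to (c). Take distinct members $g_k$ of $G$, and put $x_k=x_{g_k,0}$.
This sequence is Bessel, so it tends weakly to zero. The operators
$I-T^{*N}T^N$ and $I-T^NT^{*N}$ are compact for every $N$. The first of these
facts shows that $(x_k)$ is slow.

Let $p$ be a polynomial of degree less than $N$, and put $v_k=p(T)x_k$. By
\eqref{eq:stein},
\[
\sum_{n<N}x_{g_k,n}x_{g_k,n}^*\le S-T^NST^{*N}\le BI-AT^NT^{*N}.
\]
Together with \eqref{eq:shift} and the Cauchy--Schwarz inequality, this gives
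\[
\|v_k\|^4\le\|p\|_{H^2}^2\sum_{n<N}|\langle x_{g_k,n},v_k\rangle|^2
\le\|p\|_{H^2}^2\bigl(B\|v_k\|^2-A\|T^{*N}v_k\|^2\bigr).
\]
Since $v_k\to0$ weakly, $\|v_k\|^2-\|T^{*N}v_k\|^2\to0$. Consequently,
\[
\limsup_k\|p(T)x_k\|^2\le(B-A)\|p\|_{H^2}^2 .
\]
Now apply Lemma~\ref{lem:obstruction} with $b=B-A$.
\end{proof}

It remains to compute $\Omega(T)$ for a normal operator. For
$\Lambda\subset\DD$, let $\Gamma_\Lambda$ be the Borel set of those
$\zeta\in\TT$ for which there are $\lambda_j\in\Lambda$ with
$\lambda_j\to\zeta$ and $\sup_j|\zeta-\lambda_j|/(1-|\lambda_j|)<\infty$. The
next lemma is a local form of a theorem of Brown, Shields and Zeller
\cite{BSZ}. Its proof is short, so we give it.

\begin{lem}\label{lem:bsz}
Let $\Lambda\subset\DD$ be nonempty, and let $\omega\subset\TT$ be measurable.
Then $\sup_\Lambda|u|\ge\|u\|_{L^\infty(\omega)}$ for all $u\in H^\infty$ if
and only if $|\omega\setminus\Gamma_\Lambda|=0$.
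\end{lem}

\begin{proof}
If $|\omega\setminus\Gamma_\Lambda|=0$, the inequality follows from Fatou's
theorem. Suppose that $|\omega\setminus\Gamma_\Lambda|>0$. Let
\[
I_\lambda=\{\zeta\in\TT:|\zeta-\lambda|<2(1-|\lambda|)\}.
\]
This arc has measure at least $(1-|\lambda|)/\pi$, so its harmonic measure at
$\lambda$ is at least $c=1/(4\pi)$. As $r\uparrow1$, the sets
\[
\omega_r=(\omega\setminus\Gamma_\Lambda)\setminus
\bigcup_{\lambda\in\Lambda,\ |\lambda|>r}I_\lambda
\]
increase to $\omega\setminus\Gamma_\Lambda$. Fix $r<1$ with $|\omega_r|>0$.
Let $v$ be outer, with $|v|=1$ on $\omega_r$ and $|v|=1/2$ elsewhere on $\TT$.
Then $|v(\lambda)|\le2^{-c}$ for $\lambda\in\Lambda$ with $|\lambda|>r$. The
function $u(z)=zv(z)$ has $\|u\|_{L^\infty(\omega)}=1$, while
$\sup_\Lambda|u|\le\max(r,2^{-c})<1$.
\end{proof}

Normalized orbits are unchanged when $T$ is multiplied by a positive constant.
So the following theorem covers every nonzero bounded normal operator.

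\begin{thm}\label{thm:normal}
Let $T$ be a normal operator on $\HH$ with $\|T\|=1$, and let
$\Gamma(T)=\Gamma_{\sigma(T)\cap\DD}$. The following are equivalent.
\begin{enumerate}
\item There is a countable set $G$ such that
\[
\left\{\frac{T^ng}{\|T^ng\|}\right\}_{g\in G,\,n\ge0}
\]
is a frame for $\HH$.
\item $T$ has no unitary part, and $|\Gamma(T)|>0$.
\end{enumerate}
Moreover, suppose that these conditions hold. Then every such frame has upper
bound $B\ge1/|\Gamma(T)|$, and every pair $A>0$, $B>A+1/|\Gamma(T)|$ occurs as
a pair of frame bounds. If $\sigma(T)\cap\DD$ consists of isolated eigenvalues
of finite multiplicity, then every such frame with $G$ infinite has
$B-A\ge1/|\Gamma(T)|$.
\end{thm}

\begin{proof}
By the spectral theorem, $T$ is stable if and only if $T^*$ is stable, and
both conditions say that the spectral projection of $\TT$ vanishes. This is
the absence of a unitary part. It is assumed in (2), and it follows from (1)
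by Lemma~\ref{lem:similar}. So we may assume it. Then $T$ is a stable
contraction of spectral radius one, and
\[
\|u(T)\|=\sup_{\sigma(T)\cap\DD}|u|,\qquad u\in H^\infty .
\]
By Lemma~\ref{lem:bsz}, $\Omega(T)=\Gamma(T)$ up to a null set. Under the last
hypothesis of the theorem, $I-T^*T=I-TT^*$ is compact. All assertions now
follow from Theorem~\ref{thm:stable}.
\end{proof}

In particular, the bounds $Q(1-\varepsilon)$ and $Q(1+\varepsilon)$, with
$0<\varepsilon<1$, can be attained whenever $2Q\varepsilon>1/|\Gamma(T)|$.

\begin{rem}
For self-adjoint $T$ we have $\Gamma(T)\subset\{-1,1\}$, which recovers
\cite[Theorem 6.2]{ACCMP}. In general $\Gamma(T)$ lies in the essential
spectrum. Also, a Blaschke sequence has a null set of nontangential limit
points, by the Borel--Cantelli lemma. So Theorem~\ref{thm:normal} implies the
necessary conditions for a frame in \cite{Tian1} and \cite{Tian2}. It is
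stronger than the two together. Take as eigenvalues the points $1-1/j$,
$j\ge2$, along with a Blaschke sequence that accumulates at every point of
$\TT$. Both earlier conditions hold, but $|\Gamma(T)|=0$.
\end{rem}

\begin{rem}
Let $K\subset\overline{\DD}$ be compact and convex, with nonempty interior and
with $K\cap\TT\ne\emptyset$. Let $T$ be multiplication by $z$ on $L^2(K)$,
with area measure. Every point of $K\cap\TT$ is joined to an interior point of
$K$ by a segment in $K$, so $\Gamma(T)=K\cap\TT$. Thus $T$ has a frame of
normalized orbits exactly when $K\cap\TT$ has positive length. After
rescaling, this gives the examples in Section~\ref{sec:1}.

For nonnormal examples, let $T$ be multiplication by a nonconstant
$\varphi\in H^\infty$ on the Bergman space, with $\|\varphi\|_\infty=1$. It is
stable by dominated convergence. Its adjoint is stable because the reproducing
kernels are eigenvectors with eigenvalues in $\DD$. Also
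$\|u(T)\|=\sup_{\varphi(\DD)}|u|$. By Theorem~\ref{thm:stable} and
Lemma~\ref{lem:bsz}, $T$ has a frame of normalized orbits if and only if
$|\Gamma_{\varphi(\DD)}|>0$. The same criterion holds for $T^*$, since
$\Omega(T^*)$ is the complex conjugate of $\Omega(T)$.
\end{rem}

\begin{rem}
The hypothesis $T^n\to0$ cannot be dropped from Theorem~\ref{thm:stable}.
Consider the contraction $T=M_\zeta\oplus\frac12I$ on $H^2\oplus\ell^2$. Its
adjoint is stable, and $\|u(T)\|=\|u\|_\infty$ for all $u\in H^\infty$.
Suppose that $\mathcal O(T,G)$ is Bessel with bound $B$, and let
$g=f\oplus v\in G$. Then $f\ne0$, since otherwise the normalized orbit is
constant. As $\|T^ng\|$ decreases to $\|f\|$,
\[
\sum_{n\ge0}|\langle x_{g,n},\zeta^N\oplus0\rangle|^2
=\sum_{k\le N}\frac{|\widehat f(k)|^2}{\|T^{N-k}g\|^2}\longrightarrow1
\qquad(N\to\infty).
\]
Hence $G$ has at most $B$ members. The second components of their orbits span
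a finite-dimensional subspace of $\ell^2$, so $\mathcal O(T,G)$ is not a
frame.
\end{rem}

\end{document}
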